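# Linear Morse–Hedlund bounds for open and closed complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parshina and Postic proved that the open complexity of an aperiodic word tends to infinity, and that its closed complexity is unbounded on every syndetic set. We prove quantitative versions with the optimal order of growth. Every aperiodic word has at most $10k$ lengths with at most $k$ open factors. Every aperiodic uniformly recurrent word has more than $cn$ closed factors of length $n$ for infinitely many $n$ in any given syndetic set, where $c>0$ is absolute. Along every syndetic set, closed factors realise the full topological entropy. We also show that the syndetic condition cannot be weakened, which answers a question of Parshina and Postic.

## 1. Introduction

Let $x=x_0x_1\cdots$ be an infinite word over a finite alphabet $A$, and write $x[i,j)=x_i\cdots x_{j-1}$. The word $x$ is *aperiodic* if it is not ultimately periodic. A factor is *recurrent* if it occurs infinitely often. The word $x$ is *recurrent* if all its factors are, and *uniformly recurrent* if each factor recurs with bounded gaps. We write $\Omega(x)$ for the shift orbit closure of $x$. A set of positive integers is *syndetic* if it is infinite and has bounded gaps.

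A *border* of a nonempty word $w$ is a shorter word, possibly empty, that is both a prefix and a suffix of $w$. The word $w$ is *closed* if some border occurs in it exactly twice, and *open* otherwise. That border is unique and is called the *frontier*. Let $\mathrm{Op}_x(n)$ and $\mathrm{Cl}_x(n)$ count the open and closed factors of $x$ of length $n$. Their sum is the factor complexity $p_x(n)$, and $h(x)=\lim n^{-1}\log p_x(n)$ is the entropy.

### Previous results

Morse and Hedlund [5] proved that $p_x(n)\ge n+1$ for aperiodic $x$, while $p_x$ is bounded otherwise. To my knowledge, the best general result on open and closed complexity is the following.

**Theorem (Parshina–Postic [6]).** *If $x$ is aperiodic, then $\mathrm{Op}_x(n)\to\infty$, and $\mathrm{Cl}_x$ is unbounded on every syndetic set.*

They ask whether "syndetic" can be replaced by "piecewise syndetic" [6, Question 2].

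Growth rates are known for special classes. Parshina and Zamboni [8] computed both functions for Arnoux–Rauzy words. Schaeffer and Shallit [9] treated several automatic words, and showed that $\liminf \mathrm{Cl}_x(n)=0$ for the paperfolding word.

Parshina and Puzynina [7] showed that each length-$n$ factor of an aperiodic linearly recurrent word contains quadratically many closed factors; see [4] for recent work on the constants. This gives $\limsup \mathrm{Cl}_x(n)/n>0$ for those words, with a bound depending on the word. They also showed that this quadratic property fails for some uniformly recurrent words of bounded exponent.

### New results

**Theorem 1.** *An infinite word $x$ is aperiodic if and only if, for every integer $k\ge1$,*
$$\#\{n\ge 1:\mathrm{Op}_x(n)\le k\}\le 10k .$$

The open half of the Parshina–Postic theorem says exactly that these sets are finite. Our bound is linear in $k$ and independent of the word and the alphabet. It parallels the Morse–Hedlund theorem, which says that $\#\{n\ge1:p_x(n)\le k\}\le k-1$. In particular, $\limsup \mathrm{Op}_x(n)/n\ge 1/10$ for every aperiodic $x$.

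**Theorem 2.** *Let $S$ be syndetic.*

*(a) If $x$ is aperiodic and uniformly recurrent, then*
$$\mathrm{Cl}_x(n)>10^{-14}\,n\quad\text{for infinitely many } n\in S.$$
*More generally, this holds whenever $\Omega(x)$ contains infinitely many uniformly recurrent words.*

*(b) For every infinite word $x$,*
$$\limsup_{n\in S}\frac{\log(1+\mathrm{Cl}_x(n))}{n}=h(x).$$

Since $\Omega(x)$ always contains a uniformly recurrent word and all its shifts, part (a) also covers every word that avoids $k$-th powers for some $k$.

The constants $10$ and $10^{-14}$ are not optimised. The linear orders are optimal, because Sturmian words have $p_x(n)=n+1$. The next theorem rules out several other strengthenings.

**Theorem 3.** *Let $\omega(n)\to\infty$, however slowly.*

*(a) Some Sturmian word has $\mathrm{Op}_x(n)\le\omega(n)$ for infinitely many $n$.*

*(b) For every non-syndetic set $S$, there is a recurrent aperiodic word with $\mathrm{Cl}_x(n)\le3$ for all large $n\in S$, and $\mathrm{Cl}_x(n)\le\omega(n)$ for all large $n$.*

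*(c) Some aperiodic uniformly recurrent word has $\mathrm{Cl}_x(n)=0$ on a set of density one.*

By (a), Theorem 1 cannot be replaced by a pointwise growth rate. By (b), recurrence alone gives no rate in Theorem 2(a). Together with [6], part (b) also shows that the syndetic sets are exactly the sets on which every aperiodic word has unbounded closed complexity. Sets of density one are piecewise syndetic, so (c) answers [6, Question 2] negatively even for uniformly recurrent words.

## 2. Open factors: proof of Theorem 1

If $x$ is ultimately periodic, then $\mathrm{Op}_x$ is bounded and the inequality fails for large $k$. So let $x$ be aperiodic.

Let $L_n$ be the set of recurrent factors of length $n$. Every recurrent factor has recurrent extensions on both sides. For each $n$, some suffix of $x$ has only recurrent factors of length at most $n$, and this suffix is aperiodic.

Let $s(w)$ be the length of the longest suffix of $w$ that occurs at least twice in $w$. If $w$ is closed, then $s(w)$ is the length of its frontier, since a longer repeated suffix would produce a third occurrence of the frontier. Put
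$$a_n=\min_{w\in L_n}s(w),\qquad b_n=\max_{w\in L_n}s(w).$$

The Rauzy graph argument and the comparison of two branches in the next two lemmas refine ideas from [6, Section 3].

**Lemma 1.** *For all $n\ge1$,*
$$a_n\le a_{n+1},\qquad a_n\le \frac{n-1}{2},\qquad b_n\le a_n+\mathrm{Op}_x(n).$$

*Proof.* Deleting the first letter of a word cannot increase $s$. This gives the first inequality.

For the second, we may assume $a=a_n\ge1$. Every sufficiently late occurrence of a word of $L_a$ is a suffix of an occurrence of a word of $L_n$. It is therefore preceded by another occurrence at distance at most $n-a$. Hence each word of $L_a$ occurs with lower density at least $1/(n-a)$. Applying Morse–Hedlund to a suffix of $x$ gives $a+1\le |L_a|\le n-a$.

For the third, consider the Rauzy graph with vertex set $L_n$, in which each word of $L_{n+1}$ gives an edge from its prefix to its suffix. It is strongly connected, since a suffix of $x$ traces a walk visiting every vertex infinitely often.

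Let $w\to w'$ be an edge, and let $t$ be $w$ without its first letter. If $s(w')\ge1$, then the suffix of $t$ of length $s(w')-1$ occurs twice in $t$. Thus $s(w')\le s(w)+1$. If $w$ is closed, its frontier occurs only once in $t$, so $s(w')\le s(w)$.

Follow a simple path from a vertex minimising $s$ to one maximising it. Then $s$ increases only on leaving an open vertex, and each time by at most one. ∎

The key step compares two lengths that may be arbitrarily far apart.

**Lemma 2.** *Let $k\ge1$ and $4k\le n<N$. If $\mathrm{Op}_x(n)\le k$ and $\mathrm{Op}_x(N)\le k$, then $a_N\le b_n+k+1$.*

*Proof.* Lemma 1 gives $b_n\le (n-1)/2+k<n-k$. We first show:

$(*)$ If a recurrent factor $v$ has a border $u$ with $|v|-|u|\le k$, then $|u|\le b_n$.

Such a word $v$ has a period at most $k$. If $|v|\ge n$, its suffix of length $n$ would have $s\ge n-k>b_n$. So $|v|<n$, and $v$ is a suffix of a word of $L_n$. In that word $u$ is a repeated suffix, which proves $(*)$.

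Suppose now that $a_N>b_n+k+1$. By aperiodicity there are recurrent factors $ze$ and $ze'$ with $|z|=N$ and $|e|=|e'|=k+1$, where $e$ and $e'$ begin with different letters. For $1\le t\le k+1$, let $z_t$ be the suffix of $z$ of length $N-t$, and put
$$W_t=z_t\,e[0,t),\qquad W'_t=z_t\,e'[0,t).$$

These $2k+2$ words of $L_N$ are distinct. Clearly $W_t\ne W'_t$. An equality between words with indices $t<t'$ would make $z_{t'}$ a border of $z_t$. Then $(*)$ would give $N-k-1\le b_n$, contrary to $N>a_N>b_n+k+1$.

At most $k$ of these words are open, so for some $t$ both $W_t$ and $W'_t$ are closed. Call their frontiers $u$ and $v$, where by symmetry $|u|\le|v|$. By Lemma 1 and $N\ge4k+1$,
$$t<a_N\le |u|\le |v|\le a_N+k\le N-k-1\le |z_t|.$$
Hence $u$ and $v$ are prefixes of $z_t$, and we can write $u=u'e[0,t)$ and $v=v'e'[0,t)$. Both $u'$ and $v'$ are borders of $z_t$.

If $|u|=|v|$, then $u=v$, which is impossible because $e$ and $e'$ begin differently. So $u'$ is a border of $v'$, and $|v'|-|u'|\le k$. By $(*)$,
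$$b_n\ge|u'|\ge a_N-k-1,$$
a contradiction. ∎

*Proof of Theorem 1.* Suppose more than $10k$ lengths satisfy $\mathrm{Op}_x(n)\le k$. Then we can choose $J=6k+2$ of them with $4k\le n_1<\dots<n_J$. By Lemmas 1 and 2, for every $j$,
$$a_{n_1}\le a_{n_j}\le b_{n_j}\le a_{n_j}+k\le a_{n_1}+3k+1.$$
So the closed words in $L_{n_1}\cup\dots\cup L_{n_J}$ have at most $3k+2$ different frontier lengths.

A closed factor starting at a given position is determined by its frontier length, because it ends with the next occurrence of its frontier. Therefore, for every large $i$, at least $3k$ of the $J$ words $x[i,i+n_j)$ are open.

If a word $w$ of length $n$ occurs twice at distance $r<n$, then $s(w)\ge n-r$. Thus two occurrences of a word of $L_{n_j}$ are at distance at least
$$n_j-b_{n_j}\ge\frac{n_j+1}{2}-k\ge\frac{j+2k}{2}.$$
The positions $i$ for which $x[i,i+n_j)$ is open therefore have upper density at most $2k/(j+2k)$. Averaging over $i$, and using the convexity of $1/t$, we obtain
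$$\frac32\le\sum_{j=1}^{6k+2}\frac1{j+2k}\le\int_{2k+1/2}^{8k+5/2}\frac{dt}{t}\le\ln 4.2<\frac32 .$$
This is a contradiction. ∎

## 3. Stable returns and entropy

Fix a syndetic set $S$, and $d\ge1$ such that $S$ meets $[t,t+d]$ for every $t\ge1$. Let $t^+=\min(S\cap[t,\infty))$.

For a recurrent word $y$, a position $i$ and a length $\ell\ge1$, put
$$R_\ell(i)=\min\{r\ge1: y[i+r,i+r+\ell)=y[i,i+\ell)\},$$
$$C(i,\ell)=y[i,\ i+\ell+R_\ell(i)).$$
The word $C(i,\ell)$ is closed with frontier length $\ell$, and $R_\ell(i)$ is nondecreasing in $\ell$.

Call the pair $(i,\ell)$ *stable* if $R_{\ell+d}(i)=R_\ell(i)$. In that case $C(i,\ell),\dots,C(i,\ell+d)$ have consecutive lengths, which gives the following property.

**(P)** If $(i,\ell)$ is stable and $|C(i,\ell)|=t$, then $y[i,i+t^+)$ is closed.

By Poincaré recurrence, these definitions also apply to almost every $z\in A^{\mathbb Z}$ under any shift-invariant probability measure. The next lemma is inspired by an idea of Downarowicz and Lacroix [2]: the blocks following successive occurrences of a long word are nearly independent.

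**Lemma 3.** *Let $\mu$ be a shift-invariant probability measure on $A^{\mathbb Z}$ giving no mass to periodic points. Then*
$$\liminf_{\ell\to\infty}\mu\{z:(0,\ell)\text{ is stable in }z\}\ge|A|^{-d}.$$

*Proof.* Let $\tau=\tau_\ell(z)$ be the least $r\ge1$ with $z[-\ell-r,-r)=z[-\ell,0)$, and define $(Tz)_i=z_{i-\tau}$. On each cylinder with coordinates $[-\ell,0)$, the map $T$ is the first return map of the inverse shift. So $T$ preserves $\mu$ and leaves $z[-\ell,0)$ unchanged.

Put $Z=z[0,d)$ and $Z'=Z\circ T=z[-\tau,d-\tau)$. Then $Z=Z'$ exactly when $(-\ell,\ell)$ is stable in $Tz$. The probability in the lemma therefore equals $\mu(Z=Z')$.

For $w\in A^d$, let $\pi_\ell(w)$ be the conditional probability of $Z=w$ given $z[-\ell,0)$. Let $\pi_\infty(w)$ be its conditional probability given all negative coordinates. By martingale convergence,
$$\eta_\ell:=\mathbb E\sum_w|\pi_\ell(w)-\pi_\infty(w)|\to0.$$
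The event $\{\tau\ge d\}$, and the value of $Z'$ on it, depend only on negative coordinates. Hence
$$\mu(Z=Z')\ge \mathbb E\big[\mathbf 1_{\tau\ge d}\,\pi_\infty(Z')\big]\ge \mathbb E\,\pi_\ell(Z')-\eta_\ell-\mu(\tau_\ell<d).$$
Since $\pi_\ell(Z')=\pi_\ell(Z)\circ T$, we have
$$\mathbb E\,\pi_\ell(Z')=\mathbb E\,\pi_\ell(Z)=\mathbb E\sum_w\pi_\ell(w)^2\ge|A|^{-d}.$$

Finally, the events $\{\tau_\ell<d\}$ decrease to the event that the left half of $z$ has a period less than $d$. By shift invariance, this has the same probability as all of $z$ having such a period, which is zero. ∎

*Proof of Theorem 2(b).* The upper bound follows from $\mathrm{Cl}_x\le p_x$, so assume $h=h(x)>0$. The subshift $\Omega(x)$ carries an ergodic measure of entropy $h$ [11, Chapter 8]. Let $\mu$ be its two-sided extension. It gives no mass to periodic points, and almost surely every factor of $z$ is a factor of $x$.

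By Lemma 3 and the reverse Fatou lemma, with positive probability $(0,\ell)$ is stable for infinitely many $\ell$. On this event, (P) shows that $z[0,n)$ is closed for infinitely many $n\in S$.

Fix $0<h'<h$. Let $E_n$ be the event that $z[0,n)$ is closed and its cylinder has measure at most $e^{-h'n}$. By the Shannon–McMillan–Breiman theorem, the second condition almost surely holds for all large $n$. So with positive probability $E_n$ occurs for infinitely many $n\in S$. The Borel–Cantelli lemma gives
$$\sum_{n\in S}\mathrm{Cl}_x(n)e^{-h'n}\ge\sum_{n\in S}\mu(E_n)=\infty.$$
Thus the limit superior is at least $h'$. Let $h'\to h$. ∎

## 4. Closed factors: proof of Theorem 2(a)

Put $c=10^{-14}$. Suppose that $\Omega(x)$ contains infinitely many uniformly recurrent words, but $\mathrm{Cl}_x(n)\le cn$ for all large $n\in S$.

We will define a quantity $\Phi(n)$ that is large when a few words of length $n$ occur very often. Frequent words produce many occurrences of closed words. If these closed words are few, $\Phi$ must increase substantially at another scale. Starting from a scale where $\Phi$ is nearly maximal gives a contradiction.

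### 4.1 Removing high powers

We begin with an observation from [6]. Let $u$ be primitive, with $p=|u|\ge d$, and suppose $u^4$ is a factor of $x$. Choose $n\in S\cap[2p,3p]$. By primitivity, the length-$n$ factors of $u^4$ starting at $0,\dots,p-1$ are distinct and closed, with frontier length $n-p$. So $\mathrm{Cl}_x(n)\ge n/3$.

It follows that only finitely many primitive words $u$ have $u^4$ as a factor of $x$. Hence $\Omega(x)$ contains only finitely many periodic words, and so it contains an aperiodic uniformly recurrent word $y$. We work in $y$ from now on, noting that $\mathrm{Cl}_y\le \mathrm{Cl}_x$.

Each fixed word has only finitely many powers occurring in $y$. Consequently, for all large $\ell$, no factor of $y$ of length $\ell$ has a period at most $\ell/4$. That is,
$$R_\ell(i)>\ell/4\qquad\text{for all large $\ell$ and all $i$.}\tag{1}$$
Here and below, "large" depends only on $y$ and $S$.

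### 4.2 Three lemmas

For a set $\mathcal P$ of pairs $(i,\ell)$, put
$$D(\mathcal P)=\limsup_{M\to\infty}\frac{\#\{(i,\ell)\in\mathcal P:i<M\}}{M}.$$
This density is finitely subadditive. We say that the pair $(i,\ell)$ *starts* at $i$.

The *$n$-cells* are the intervals $[jn,(j+1)n)$ for $j\ge0$. For $W\subseteq A^n$, let $\delta_n(W)$ be the upper density of the indices $j$ for which some word of $W$ starts in the $j$-th $n$-cell of $y$. Define
$$\Phi(n)=\max_{\emptyset\ne W\subseteq A^n}\frac{\delta_n(W)^3}{|W|}\le1.$$

**Lemma 4.** *Let $n$ be large and $Y\ge4$. Let $\mathcal P$ be a set of stable pairs with $n\le|C(i,\ell)|<2n$, at most $Y$ of which start in any one $n$-cell. Then*
$$D(\mathcal P)\le4\left(\frac{c\,\Phi(n)\,Y^2}{n}\right)^{1/3}.$$

*Proof.* By (P), the number of distinct words $C(i,\ell)$ with $(i,\ell)\in\mathcal P$ is at most
$$\sum_{t=n}^{2n-1}\mathrm{Cl}_y(t^+)\le c\sum_{t=n}^{2n-1}(t+d)\le2cn^2.$$
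Select each of these words independently with probability $4/Y$. Let $W$ be the set of length-$n$ prefixes of the selected words, so that $\mathbb E|W|\le8cn^2/Y$.

A pair $(i,\ell)$ is determined by $i$ and $C(i,\ell)$. By (1), a given word of length at least $n$ starts at most four times in an $n$-cell. So if $t$ pairs of $\mathcal P$ start in a cell, they give at least $t/4$ distinct words. Since $t\le Y$, a word of $W$ starts in that cell with probability at least
$$1-e^{-t/Y}\ge \frac{t}{2Y}.$$

Average over the cells. The probability space is finite, so the limit superior of the expectations is at most the expectation of the limit superior. Together with Jensen's inequality, this gives
$$\frac{nD(\mathcal P)}{2Y}\le\mathbb E\,\delta_n(W)\le\mathbb E\big[(\Phi(n)|W|)^{1/3}\big]\le\left(\frac{8cn^2\Phi(n)}{Y}\right)^{1/3}.$$
Rearranging proves the lemma. ∎

**Lemma 5.** *There are arbitrarily large powers of two $m$ such that $\Phi(m)\ge m^{-2}$, and $\Phi(n)\le2\Phi(m)$ for every power of two $n\ge m$.*

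*Proof.* Choose a sequence of prefixes of $y$ along which the frequencies of all finite words converge. The limits define a shift-invariant measure $\mu$ on $A^{\mathbb Z}$. It gives no mass to periodic points, since each word has only finitely many powers in $y$.

For fixed $\ell$, let $\mathcal P_\ell$ be the set of stable pairs $(i,\ell)$. By uniform recurrence, stability of $(i,\ell)$ depends only on a window of bounded length starting at $i$. Lemma 3 therefore gives $D(\mathcal P_\ell)\ge|A|^{-d}/2$ for all large $\ell$.

Suppose $\Phi(n)<n^{-2}$ for all large powers of two $n$. Split $\mathcal P_\ell$ into finitely many classes according to the power of two $n$ with $n\le|C(i,\ell)|<2n$. Applying Lemma 4 with $Y=n$ to each class gives
$$D(\mathcal P_\ell)\le\sum_{n=2^j>\ell/2}4n^{-1/3}.$$
This tends to zero as $\ell\to\infty$, a contradiction.

So $\Phi(m)\ge m^{-2}$ for arbitrarily large powers of two $m$. Start from any such $m$. Whenever a larger power of two $n$ has $\Phi(n)>2\Phi(m)$, replace $m$ by $n$. This preserves $\Phi(m)\ge m^{-2}$, and the process stops because $\Phi\le1$. ∎

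The next lemma is a form of the $O(n\log n)$ bound for closed repeats [1, 3]. We include a proof.

**Lemma 6.** *For every integer $N\ge1$, the set $\mathcal U$ of unstable pairs with $R_\ell(i)\le N$ satisfies $D(\mathcal U)\le2d\log_2(2N)$.*

*Proof.* Call $(i,j)$ a *link* if $j=i+R_\ell(i)$ for some $\ell$. We claim that an interval $I$ of $M$ positions contains both ends of at most $M\log_2M$ links.

Partition $I$ according to the word $y[i,i+\ell)$. As $\ell$ increases from $0$, these partitions refine from one class to singletons, because $y$ is aperiodic. Insert intermediate partitions so that each step splits one class in two.

The two ends of a link are consecutive elements of some class, and remain consecutive until a split separates them. A split into parts of sizes $a$ and $b$ separates at most $2\min(a,b)$ pairs of consecutive elements. By concavity of binary entropy,
$$2\min(a,b)\le(a+b)\log_2(a+b)-a\log_2a-b\log_2b.$$
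Summing over all splits proves the claim.

A link with $j-i\le N$ lies in $[tN,(t+2)N)$, where $t=\lfloor i/N\rfloor$. These links therefore have density at most $2\log_2(2N)$. For each link $(i,j)$, the values of $\ell$ with $R_\ell(i)=j-i$ form an interval, and only its last $d$ values can give unstable pairs. ∎

### 4.3 The contradiction

Take a large $m$ from Lemma 5, and a set $W\subseteq A^m$ attaining $\Phi(m)$. Put
$$K=|W|,\qquad \delta=\delta_m(W),\qquad N=\lceil4Km/\delta\rceil.$$
Since $\delta^3/K\ge m^{-2}$ and $\delta\le1$, we have
$$\delta m\ge m^{1/3},\qquad N\le4m^3.\tag{2}$$

**Step 1: many stable pairs.** In each $m$-cell in which a word of $W$ starts, choose one such starting position. The chosen points have upper density $\delta/m$. Divide them, from left to right, into groups of $2K$ points. The *span* of a group is the interval from its first point to its last. The spans are disjoint.

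Counted by their first points, the groups have upper density $\delta/(2Km)$. Those with span longer than $N$ have upper density at most $1/N\le\delta/(4Km)$. The remaining groups, which we call *short*, therefore have upper density at least $\delta/(4Km)$.

Each group has at least $K$ points $p$ for which $y[p,p+m)$ occurs again at a later point $p'$ of the same group. For every such $p$ in a short group, *mark* all pairs $(i,\ell)$ with
$$\ell\ge4m/5,\qquad [i,i+\ell)\subseteq[p,p+m).$$
Each such $p$ marks $\binom{\lfloor m/5\rfloor+2}{2}$ pairs, a number between $m^2/50$ and $m^2/12$. Each pair is marked by at most two points, since $[i-m/5,i]$ meets at most two $m$-cells. So the marked pairs have density at least
$$\frac{\delta}{4Km}\cdot K\cdot\frac{m^2}{50}\cdot\frac12=\frac{\delta m}{400}.$$

By (1), a pair marked by $p$ satisfies
$$m/5\le\ell/4<R_\ell(i)\le p'-p\le N.\tag{3}$$
By Lemma 6 and (2), the unstable marked pairs have density at most $2d\log_2(8m^3)$, which is at most $\delta m/800$ for large $m$. Hence the set $\mathcal Q$ of stable marked pairs satisfies
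$$D(\mathcal Q)\ge\delta m/800.\tag{4}$$

**Step 2: few pairs in each cell.** By (3), every marked pair has $m<|C(i,\ell)|\le m+N$. Split $\mathcal Q$ into finitely many classes $\mathcal Q_f$, with $f\in\{1,2,4,\dots\}$, defined by
$$fm\le|C(i,\ell)|<2fm.$$
We claim that at most $m^2\min(f,K)$ pairs of $\mathcal Q_f$ start in any $fm$-cell.

The bound $fm^2$ holds because there are $fm$ choices of $i$ and at most $m$ choices of $\ell$.

For the other bound, consider a group that marks $(i,\ell)\in\mathcal Q_f$. By (3), we have $p\le i\le p+m/5<p'$, so its span contains $i$. Also by (3), its span has length at least
$$R_\ell(i)>|C(i,\ell)|/5\ge fm/5.$$
At most six disjoint spans of this length meet an $fm$-cell. Each group marks at most $2K\cdot m^2/12$ pairs, so there are at most $Km^2$ in total. This proves the claim.

**Step 3: summing over scales.** Apply Lemma 4 to $\mathcal Q_f$ with $n=fm$ and $Y=m^2\min(f,K)$. Since $\Phi(fm)\le2\delta^3/K$, we get
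$$D(\mathcal Q_f)\le4(2c)^{1/3}\,\delta m\,\min\left(\frac fK,\frac Kf\right)^{1/3}.$$
Summed over the powers of two $f$, the last factor contributes at most $2/(1-2^{-1/3})<10$. As $(2c)^{1/3}<3\cdot10^{-5}$, we conclude that
$$D(\mathcal Q)<0.0012\,\delta m<\delta m/800.$$
This contradicts (4) and proves Theorem 2(a). ∎

## 5. Examples: proof of Theorem 3

### (a) No pointwise rate for open factors

We use two facts about Sturmian words from [8].

First, each bispecial factor has two return words. Their lengths, along the successive bispecial factors, are obtained from $(1,1)$ by repeatedly adding one coordinate to the other. The moves form the directive sequence, which may be any sequence using both moves infinitely often.

Second, if $p<q$ is one of these pairs of lengths, the formula in [8, Theorem 1] gives
$$\mathrm{Cl}_x(n)\ge\big(p-|n-(p+q-1)|\big)_++\big(p-|n-(2q-1)|\big)_+ ,$$
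where $t_+=\max(t,0)$. Taking $n=p+q-1$ and using $p_x(n)=n+1$, we obtain
$$\mathrm{Op}_x(p+q-1)\le2(q-p).$$

Given a pair $\{r,t\}$, add $r$ to the other coordinate repeatedly, until that coordinate reaches a value $p$ with $\omega(2p+r-1)\ge2r$. Then add $p$ to $r$, giving the pair $\{p,p+r\}$. Whatever moves follow, $\mathrm{Op}_x(n)\le2r\le\omega(n)$ at $n=2p+r-1$. Repeating this forever gives the required word. ∎

### (b) Recurrent words with few closed factors

Let $0=g_{-1}<g_0<g_1<\cdots$ be integers to be chosen. Over $\{0,1,2\}$, define
$$U_0=1,\qquad V_0=2,\qquad U_{t+1}=U_t0^{g_t}V_t,\qquad V_{t+1}=V_t0^{g_t}U_t.$$
The word $x=\lim U_t$ is recurrent. It is aperiodic, because it has arbitrarily long runs of zeros and infinitely many nonzero letters.

The words $U_t$ and $V_t$ begin with different nonzero letters and end with different nonzero letters. For each $t$, the word $x$ consists of blocks $U_t$ and $V_t$ separated by runs of at least $g_t$ zeros. Each block is adjacent to a run of exactly $g_t$ zeros.

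A closed factor with exactly one nonzero letter $e$ has the form $0^ie0^i$ with $i\le g_0$, so there are finitely many of these.

Let $w$ be a closed factor with at least two nonzero letters, and let $v$ be its frontier. Let $g_t$ be the length of the longest run of zeros between two nonzero letters of $w$. Then $w$ is a factor of $0^\infty B0^\infty$ for some $B\in\{U_{t+1},V_{t+1}\}$, and it contains the central run of $B$. There are two cases.

*Case 1: $v=0^i$.* Since $v$ occurs only twice, we have $i>g_t$ and $w=0^iB0^i$. Also $i\le g_{t+1}$, so
$$2g_t+|U_{t+1}|<|w|\le2g_{t+1}+|U_{t+1}|.$$
These ranges are disjoint for different $t$. So this case contributes at most two words of each length.

*Case 2: $v$ contains a nonzero letter.* For $e\in\{1,2\}$, each of the words $0^{g_{t-1}+1}e$ and $e0^{g_{t-1}+1}$ occurs only once in $0^\infty B0^\infty$. Since $v$ occurs twice, it contains none of them. So $w$ begins and ends with at most $g_{t-1}$ zeros.

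Put $M_t=|U_t|+g_{t-1}$. Then $w$ extends between $1$ and $M_t$ letters on each side of the central run. For a given $t$, this case contributes at most $2M_t^2$ words, all with lengths in $I_t=[g_t,g_t+2M_t]$.

The number $M_t$ depends only on $g_0,\dots,g_{t-1}$. Since $S$ is not syndetic, we can choose $g_t$ inductively so that:

- $I_t$ lies to the right of all earlier intervals;
- $I_t$ is disjoint from $S$;
- $\omega(n)\ge3+2M_t^2$ for all $n\in I_t$.

Counting also the word $0^n$, we have $\mathrm{Cl}_x(n)\le3$ for large $n$ outside $\bigcup_t I_t$, and $\mathrm{Cl}_x(n)\le\omega(n)$ for all large $n$. ∎

### (c) No closed factors for almost all lengths

Let $\alpha_1=\sqrt2$ and $\alpha_2=\sqrt3$. Define a word over four letters by
$$x_i=\big(\lfloor(i+1)\alpha_j\rfloor-\lfloor i\alpha_j\rfloor\big)_{j=1,2}.$$
Both coordinates are Sturmian, so $x$ is aperiodic.

For $j=1,2$, partition $[0,1)$ into half-open intervals at the fractional parts $\{-t\alpha_j\}$, $0\le t\le\ell$. The factor $x[i,i+\ell)$ determines, and is determined by, the two intervals containing $\{i\alpha_1\}$ and $\{i\alpha_2\}$. Rotation of the torus by $(\alpha_1,\alpha_2)$ is minimal, so $x$ is uniformly recurrent.

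Quadratic irrationals have bounded partial quotients, so these intervals have length at most $C/\ell$ for a constant $C$. Write $\|\cdot\|$ for the distance to the nearest integer. A closed factor with frontier length $\ell\ge1$ then has length $\ell+r$, where $r$ belongs to
$$B_\ell=\{r\ge1:\|r\alpha_1\|\le C/\ell,\ \|r\alpha_2\|\le C/\ell\}.$$

The numbers $1,\alpha_1,\alpha_2$ are algebraic and linearly independent over $\mathbb Q$. Schmidt's theorem [10] therefore says that, for each $\eta>0$, only finitely many $r\ge1$ satisfy $r^{1+\eta}\|r\alpha_1\|\|r\alpha_2\|<1$. Taking $\eta=1/3$ gives a constant $c_1>0$ such that
$$\max_j\|r\alpha_j\|\ge c_1r^{-2/3}\qquad\text{for all }r\ge1.$$
Applied to differences, this shows that distinct elements of $B_\ell\cup\{0\}$ are at least $c_2\ell^{3/2}$ apart, for some $c_2>0$. Hence $|B_\ell\cap[1,N]|\le N/(c_2\ell^{3/2})$ for all $N$ and $\ell$.

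For any $L$, uniform recurrence implies that only finitely many closed factors have a frontier shorter than $L$. So the set $\{n:\mathrm{Cl}_x(n)>0\}$ has upper density at most $c_2^{-1}\sum_{\ell\ge L}\ell^{-3/2}$. Letting $L\to\infty$ shows that it has density zero. ∎
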